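\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ngen}{N_{\mathrm{gen}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Counting self-maps of $\P^1$ by Newton polygons]{Counting Self-Maps of $\P^1$ in Characteristic $p$ by Newton Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Osserman's formula for the number of separable
self-maps of $\P^1$ with prescribed ramification at general points, when all
ramification indices are less than the characteristic. We place the points at
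distinct absolute values in a non-archimedean field. The Newton polygons of
the numerator and denominator of a map then interlace, and by Hensel's lemma
each interlacing pair comes from exactly one map, which is rigid. No limit
linear series, fundamental groups or moduli of connections are needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$. We include
characteristic $0$ by setting $p=\infty$; congruence modulo $p$ then means
equality, and a polynomial in $x^p$ means a constant. Our subject is the
following question from \cite{Os}.

\begin{ques}\label{q}
Let $P_1,\dots,P_n$ be distinct points of $\P^1$, with $n\ge2$, and let
$d,e_1,\dots,e_n$ be positive integers with $\sum_i(e_i-1)=2d-2$. Up to
automorphism of the target, what is the number of separable maps
$\P^1\to\P^1$ of degree $d$ having ramification index $e_i$ at each $P_i$?
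\end{ques}

We allow $e_i=1$, and also $e_i>d$ (when there are no maps), since both can
occur in the recursion below.

In characteristic $0$ and for general points, Eisenbud and Harris \cite{EH}
showed that the answer is given by Schubert calculus. When $p\le d$ this can
fail, because the Schubert cycles also meet in inseparable linear series.
Osserman \cite[Thm.~1.4]{Os} found the answer whenever all $e_i<p$, which
covers what he calls the mid and high characteristics.

We know of two earlier proofs. The one in \cite{Os} uses the limit linear
series moduli scheme of \cite{Os-lls}. It excludes inseparable limits by
combining a specialization theorem, a symmetry replacing pairs of indices
$e_i$ by $p-e_i$, and a finiteness theorem deduced from the finite generation
of the tame fundamental group. The other, described in \cite{Os-lex},
translates maps into logarithmic connections. It then applies Mochizuki's
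theorem \cite[Thm.~II.2.8]{Mo} that the stack of dormant torally indigenous
bundles is finite and flat over $\overline{\mathcal M}_{g,n}$, and \'etale
over totally degenerate curves. Wakabayashi \cite{Wa} has developed that
theory much further.

Our proof works directly with the coefficients of two polynomials, and treats
all $n$ points at once. Its tools are Gauss's lemma, the Vandermonde
determinant and Hensel's lemma, together with the usual passage from a generic
fiber to a general one. It uses no result of the papers just mentioned.

Several of its ideas have earlier sources. In characteristic $0$, widely
separated ramification points were used by Sottile \cite{So} and by Eremenko
and Gabrielov \cite{EG}. The closest model for our argument is Purbhoo's
labeling of the fibers of the Wronski map by tableaux, over the field of
complex Puiseux series \cite[\S4]{Pu}. What has to be added in characteristic
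$p$ is control of the possible labels, which is Theorem \ref{newton}. There we
follow the differential equation of a map, as in Mochizuki's approach, and we
take linear combinations with inseparable coefficients, as in
\cite[\S6]{Os}. The bound on the coefficients of the equation is a simple case
of an estimate of Dwork and Robba \cite{DR}. The interlacing is a form of the
known criterion for a hypergeometric equation to have a full set of solutions
modulo $p$; see Katz \cite{Ka}, and \cite{MW} for its use with dormant opers.

\begin{notn}
We write $\Ngen(e_1,\dots,e_n)$ for the answer to Question \ref{q} when the
$P_i$ are general, and we put $\sigma_i=1+\sum_{l\le i}(e_l-1)$. Thus
$\sigma_1=e_1$ and $\sigma_{n-1}=2d-e_n$.
\end{notn}

\begin{defn}
A \textbf{chain} for $(e_1,\dots,e_n)$ is a sequence of pairs of integers
$(a_i,b_i)$, $1\le i\le n-1$, which starts at $(0,e_1)$, ends at $(d-e_n,d)$,
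and satisfies $a_i+b_i=\sigma_i$ and
\begin{equation}\label{interlace}
a_{i-1}\le a_i<b_{i-1}\le b_i<a_{i-1}+p\qquad(1<i<n).
\end{equation}
\end{defn}

Here is Osserman's theorem, with its recursion also written out as a count of
chains.

\begin{thm}\label{main}
Suppose that $e_i<p$ for all $i$. For general $P_i$, the maps of Question
\ref{q} have no non-trivial deformations, and their number is the number of
chains. In particular, for $n\ge3$,
\begin{equation}\label{rec}
\Ngen(e_1,\dots,e_n)=\sum_{d'}\Ngen(e_1,\dots,e_{n-2},e),
\qquad e=2d'-2d+e_{n-1}+e_n-1,
\end{equation}
where the sum is over the integers $d'$ with
\begin{equation}\label{range}
\max\{d-e_{n-1}+1,\ d-e_n+1\}\le d'\le\min\{d,\ p+d-e_{n-1}-e_n\}.
\end{equation}
If $n=3$ and all $e_i\le d$, then $\Ngen(e_1,e_2,e_3)$ is $1$ for $p>d$ and is
$0$ otherwise.
\end{thm}

We assume $e_i<p$ from now on. Section \ref{s-pencils} restates the question
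in terms of polynomials, and Section \ref{s-three} contains the linear algebra
behind the case of three points. In Section \ref{s-newton} we attach a chain
to each map. In Section \ref{s-lift} we show that each chain arises exactly
once, and deduce the theorem. Section \ref{s-further} gives examples and a
question.

\section{Translation to Pencils}\label{s-pencils}

Let $K\supseteq k$ be algebraically closed. We choose the coordinate $x$ so
that $P_n=\infty$ and $P_i=z_i\in K$ for $i<n$, with $z_1=0$.

A \textbf{pencil} is a two-dimensional space $V=\langle\phi,\psi\rangle$ of
polynomials of degree at most $d$. The order of $y\in V$ at $\infty$ is
$d-\deg y$. Maps $\psi/\phi$ of degree $d$, up to automorphism of the target,
correspond to pencils without base points. The map is separable exactly when
the Wronskian $W=\phi\psi'-\phi'\psi$ is nonzero. We call $V$
\textbf{admissible} if it corresponds to one of the maps in Question \ref{q}.

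\begin{lem}\label{wronskian}
A pencil is admissible if and only if $W\ne0$ and, for each $i$, it has a
nonzero element of order at least $e_i$ at $P_i$. In that case these elements
are unique up to scalars, and $W$ is a scalar multiple of
$\prod_{i<n}(x-z_i)^{e_i-1}$.
\end{lem}

\begin{proof}
The conditions are clearly necessary; suppose that they hold. At any point
$P$, the nonzero elements of $V$ have two possible orders $m<m'$. Computing
$W$ in a basis with these orders shows that it has order at least $m+m'-1$ at
$P$, where its order at $\infty$ is $2d-2-\deg W$. The orders of $W$ add up to
$2d-2=\sum_i(e_i-1)$. Hence $W$ has order exactly $e_i-1$ at $P_i$ and no
other zeros, and $(m,m')$ is $(0,e_i)$ at $P_i$ and $(0,1)$ elsewhere. All the
assertions follow.
\end{proof}

The admissible pencils are the points of a locally closed subscheme $X$ of the
Grassmannian. Inside the open set of pencils with $W\ne0$ and no base points,
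it is defined by the Schubert conditions that each restriction map
$V\to H^0(\cO_{\P^1}(d)|_{e_iP_i})$ have rank at most $1$. A tangent vector to
$X$ is thus a pencil over the dual numbers $K[\epsilon]$ which has, for each
$i$, an element that is nonzero modulo $\epsilon$ and vanishes to order $e_i$
at $P_i$. A map has no non-trivial deformations when this tangent space is
zero, that is, when it is an isolated reduced point of $X$.

\section{The Case of Three Points}\label{s-three}

All that we need about three points is the following classical computation.

\begin{lem}\label{vandermonde}
Let $0\le a\le a'<b\le b'<a+p$ be integers. Put
\[
J=\{a,\dots,a'\}\cup\{b,\dots,b'\},\qquad e=(a'-a)+(b'-b)+1.
\]
There are nonzero $v_j\in k$, for $j\in J$, with the following property. For
any $k$-algebra $B$, a polynomial $\sum_{j\in J}h_ju^j\in B[u]$ is divisible
by $(u-1)^e$ if and only if $(h_j)=\mu\,(v_j)$ for some $\mu\in B$.
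\end{lem}

\begin{proof}
The $e+1$ elements of $J$ are distinct modulo $p$, so in particular $e<p$.
Divisibility means that $\sum_jh_j\binom jm=0$ for $0\le m<e$, or equivalently
that $\sum_jh_jj^m=0$ for $0\le m<e$. Every maximal minor of the
$e\times(e+1)$ matrix $(j^m)$ is a nonzero Vandermonde determinant. By
Cramer's rule, the kernel is generated by the vector of signed maximal minors.
\end{proof}

For $a=0$, the quotient of $\sum_{j\ge b}v_ju^j$ by $\sum_{j\le a'}v_ju^j$ is
a map with indices $b$, $e$ and $b'-a'$ at $0$, $1$ and $\infty$.

\section{Newton Polygons}\label{s-newton}

We now suppose that $K$ is complete for a non-archimedean absolute value which
is trivial on $k$, and that
\begin{equation}\label{separated}
0=|z_1|<|z_2|<\dots<|z_{n-1}|.
\end{equation}
Let $\cO$ be the valuation ring and $\kappa$ the residue field. For
$1\le i<n$, let $I_i$ be the open real interval $(|z_i|,|z_{i+1}|)$, where
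$|z_n|=\infty$.

For a polynomial $y=\sum y_jx^j$ and a real number $r>0$, put
$\|y\|_r=\max_j|y_j|r^j$. By Gauss's lemma this extends to a non-archimedean
absolute value on $K(x)$. If $y\ne0$, we call the exponents $j$ attaining the
maximum \textbf{dominant} at $r$. If $j$ is dominant at $r$ and $j'$ is
dominant at $r'>r$, then $j\le j'$.

\begin{defn}
A polynomial has \textbf{type} $c=(c_1,\dots,c_{n-1})$ if, for every $i$ and
every $r\in I_i$, its only dominant exponent at $r$ is $c_i$. Its order at $0$
is then $c_1$, and its degree is $c_{n-1}$.
\end{defn}

The result of this section is:

\begin{thm}\label{newton}
Let $V$ be admissible, and let $F,G\in V$ be nonzero, with $x^{e_1}\mid F$ and
$\deg G\le d-e_n$. Then there is a chain $(a_i,b_i)_i$ such that $G$ has type
$a=(a_i)_i$ and $F$ has type $b=(b_i)_i$.
\end{thm}

In particular $F$ and $G$ form a basis of $V$. They are unique up to scalars,
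so we may speak of the \textbf{chain of $V$}.

We first determine the dominant exponents modulo $p$. It is important to do
this for the whole $K[x^p]$-module $M\subset K[x]$ generated by $V$.

\begin{lem}\label{indicial}
There are monic quadratic polynomials $q_1,\dots,q_{n-1}$ over $\kappa$, the
roots of $q_i$ having sum $\sigma_i$, such that the following hold for every
nonzero $y\in M$.
\begin{enumerate}
\item[(i)] If $j$ is dominant at some $r\in I_i$, then $q_i(j)=0$.
\item[(ii)] If $1<i<n$, and $s,s+1,\dots,s'$ is a maximal run of consecutive
exponents dominant at $r=|z_i|$, then $q_{i-1}(s)=0$ and $q_i(s')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta=x\,d/dx$. This operator is $K[x^p]$-linear, so for $y\in M$ the
matrix with rows $(\theta^m\phi,\theta^m\psi,\theta^my)$, $m=0,1,2$, is
singular. Expanding its determinant and using Lemma \ref{wronskian} gives
\begin{equation}\label{ode}
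\theta^2y-R\,\theta y+Sy=0,\qquad
R=\frac{\theta(xW)}{xW}=1+\sum_{l<n}(e_l-1)\frac{x}{x-z_l},
\end{equation}
where $S\in K(x)$ does not depend on $y$. The formula for $R$ shows that
$\|R\|_r\le1$ for all $r$, and that $\|R-\sigma_i\|_r<1$ for $r\in I_i$. Since
$\|\theta y\|_r\le\|y\|_r$ for any polynomial $y$, the equation gives
$\|S\|_r\le1$ as well.

To clear denominators, put
\[
A=\prod_{l<n}(x-z_l)=\sum_{i=1}^{n-1}A_ix^i .
\]
Then $|A_i|=|z_{i+1}\cdots z_{n-1}|$. So the only dominant exponent of $A$ on
$I_i$ is $i$, and for $1<i<n$ its dominant exponents at $|z_i|$ are $i-1$ and
$i$. Clearly $AR$ is a polynomial. So is $AS$, by \eqref{ode} applied to the
coprime polynomials $\phi$ and $\psi$. Both have norm at most $\|A\|_r$ for
every $r$. Letting $r$ tend to $0$ and to $\infty$, we see that they involve
only $x,\dots,x^{n-1}$. Taking $r\in I_i$, we see that their coefficients of
$x^i$ lie in $A_i\cO$. Therefore
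\[
A\,(\theta^2-R\theta+S)=\sum_{i=1}^{n-1}A_ix^iQ_i(\theta),
\]
with each $Q_i$ monic quadratic over $\cO$. Let $q_i$ be the reduction of
$Q_i$. Its roots have sum $\sigma_i$, because
$\|AR-\sigma_iA\|_r<|A_i|r^i$ on $I_i$.

In terms of coefficients, \eqref{ode} now says that
\[
\sum_{l+j=m}A_l\,y_j\,Q_l(j)=0\qquad\text{for every }m.
\]
Fix $r$ and $m$, and suppose that exactly one pair $(l,j)$ in this sum has $l$
dominant for $A$ and $j$ dominant for $y$. Then $|A_ly_j|$ is strictly larger
for this pair than for any other, so $q_l(j)=0$. This applies to the pair
$(i,j)$ in (i), and to the pairs $(i-1,s)$ and $(i,s')$ in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{newton}]
We begin by observing that, given a residue class $m$ modulo $p$, some nonzero
$y\in M$ has no terms with exponent in that class. Indeed, take $0\le m<p$,
and let $\phi_mx^m$ and $\psi_mx^m$ be the sums of those terms in $\phi$ and
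$\psi$, so that $\phi_m,\psi_m\in K[x^p]$. If $\phi_m=0$, take $y=\phi$.
Otherwise take $y=\phi_m\psi-\psi_m\phi$, which is nonzero because
$(\psi/\phi)'\ne0$.

Next we construct integers $a_i<b_i<a_i+p$ which represent the two roots of
$q_i$, have sum $\sigma_i$, and satisfy \eqref{interlace}. The pencil has
elements of orders $0$ and $e_1$ at $0$, and these exponents are dominant for
small $r$. So we may start with $(a_1,b_1)=(0,e_1)$, by Lemma
\ref{indicial}(i).

Given $(a_{i-1},b_{i-1})$, choose $y$ omitting the class of $b_{i-1}$, and a
run $s,\dots,s'$ for $y$ as in Lemma \ref{indicial}(ii). The run starts at a
root of $q_{i-1}$ and avoids the class of $b_{i-1}$. Hence $s\equiv a_{i-1}$
and $s'-s<b_{i-1}-a_{i-1}$. Thus $a_i:=a_{i-1}+s'-s$ is a root of $q_i$, and
\[
a_{i-1}\le a_i<b_{i-1}.
\]
Omitting the class of $a_{i-1}$ instead, we obtain in the same way a root
$b_i$ of $q_i$ with
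\[
b_{i-1}\le b_i<a_{i-1}+p.
\]
This proves \eqref{interlace}, and hence $a_i<b_i<a_i+p$. So $a_i$ and $b_i$
represent both roots of $q_i$, and
\[
(a_i-a_{i-1})+(b_i-b_{i-1})\equiv\sigma_i-\sigma_{i-1}=e_i-1\pmod p.
\]
Both sides lie in $[0,p)$, so they are equal, and $a_i+b_i=\sigma_i$. This
completes the construction.

Finally, let $(y,c)$ be either $(G,a)$ or $(F,b)$. For each $i$, choose any
$r_i\in I_i$ and any exponent $j_i$ dominant for $y$ at $r_i$. Then
$j_1\le\dots\le j_{n-1}$, and $q_i(j_i)=0$. By \eqref{interlace}, among the
integers in $[c_{i-1},c_i]$ the only root of $q_{i-1}$ is $c_{i-1}$, and the
only root of $q_i$ is $c_i$. Therefore
\[
j_{i-1}\ge c_{i-1}\ \Longrightarrow\ j_i\ge c_i,
\qquad\qquad
j_i\le c_i\ \Longrightarrow\ j_{i-1}\le c_{i-1}.
\]
Since $j_1\ge c_1$, the first implication gives $j_i\ge c_i$ for all $i$. In
particular,
\[
a_{n-1}\le\deg G\le d-e_n,\qquad b_{n-1}\le\deg F\le d.
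\]
As $a_{n-1}+b_{n-1}=2d-e_n$, these are all equalities. So $(a_i,b_i)_i$ is a
chain, and $j_{n-1}\le\deg y=c_{n-1}$. The second implication now gives
$j_i=c_i$ for all $i$. The choices were arbitrary, so $y$ has type $c$.
\end{proof}

\section{The Lifting Argument}\label{s-lift}

We keep the setting of Section \ref{s-newton}, and introduce coordinates on
the polynomials of a given type. Let $0\le c_1\le\dots\le c_{n-1}$ be
integers. Define weights by $w_{c_1}=1$ and $w_j=w_{j-1}/z_i$ for
$c_{i-1}<j\le c_i$. If
\[
y=\sum_{j=c_1}^{c_{n-1}}\eta_jw_jx^j,\qquad\eta_{c_1}=1,
\]
we call the $\eta_j$ the \textbf{$c$-coordinates} of $y$. For $1<i<n$ we
rescale $y$ at $z_i$ by setting
\[
y^{[i]}(u)=\frac{y(z_iu)}{w_{c_i}z_i^{c_i}}=\sum_jm_{ij}\eta_ju^j,
\qquad m_{ij}=\frac{w_jz_i^j}{w_{c_i}z_i^{c_i}}.
\]
From the definition of the weights and \eqref{separated},
\begin{equation}\label{weights}
m_{ij}=1\ \text{ if }c_{i-1}\le j\le c_i,\qquad|m_{ij}|<1\ \text{ otherwise}.
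\end{equation}

\begin{lem}\label{coordinates}
If all the $\eta_j$ are units of $\cO$, then $y$ has type $c$. If $y$ has type
$c$, then all the $\eta_j$ lie in $\cO$, and the $\eta_{c_i}$ are units.
\end{lem}

\begin{proof}
For $r\in I_i$, the sequence $|w_j|r^j$ increases strictly up to $j=c_i$ and
decreases strictly afterwards. This gives the first assertion. If $y$ has type
$c$, then by continuity both $c_{i-1}$ and $c_i$ are dominant at $|z_i|$. So
$|\eta_j|\le|\eta_{c_{i-1}}|=|\eta_{c_i}|$ for $c_{i-1}\le j\le c_i$, and the
second assertion follows from $\eta_{c_1}=1$.
\end{proof}

We use Hensel's lemma in the following standard form: given $m$ polynomial
equations over $\cO$ in $m$ unknowns, any solution over $\kappa$ at which the
Jacobian matrix is invertible lifts uniquely to a solution over $\cO$.

\begin{thm}\label{lift}
Every chain is the chain of exactly one admissible pencil, and this pencil has
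no non-trivial deformations.
\end{thm}

\begin{proof}
Fix a chain $(a_i,b_i)_i$. Let $G$ have unknown $a$-coordinates $g_j$, and let
$F$ have unknown $b$-coordinates $f_j$, with $g_0=f_{e_1}=1$. With further
unknowns $\lambda_i$, consider the system
\begin{equation}\label{system}
F^{[i]}(u)-\lambda_iG^{[i]}(u)\equiv0\pmod{(u-1)^{e_i}}\qquad(1<i<n).
\end{equation}
The $i$th congruence consists of $e_i$ polynomial equations over $\cO$. The
unknowns fall into blocks, the $i$th block being
\[
\lambda_i,\qquad g_j\ \ (a_{i-1}<j\le a_i),\qquad f_j\ \ (b_{i-1}<j\le b_i).
\]
This block has $1+\sigma_i-\sigma_{i-1}=e_i$ members, so the system is square.

Over any $\kappa$-algebra, \eqref{weights} and Lemma \ref{vandermonde} show
that the $i$th congruence holds if and only if, for some $\mu$,
\[
f_j=\mu v_j\ \ (b_{i-1}\le j\le b_i),\qquad
-\lambda_ig_j=\mu v_j\ \ (a_{i-1}\le j\le a_i).
\]
Here the $v_j\in k^\times$ depend on $i$. Once $f_{b_{i-1}}$ and $g_{a_{i-1}}$
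are known and invertible, these equations can be solved uniquely for $\mu$,
then for $\lambda_i$, then for the rest of the $i$th block, and all the values
are invertible. By induction on $i$, the system has exactly one solution in
every $\kappa$-algebra. Applying this to $\kappa$ and to $\kappa[\epsilon]$,
we find a unique solution over $\kappa$, at which the Jacobian matrix is
invertible. By Hensel's lemma, \eqref{system} has exactly one solution over
$\cO$. Its coordinates and its Jacobian determinant are units.

\emph{Existence.} For this solution, $F$ and $G$ have orders $e_1$ and $0$ at
$0$, so their Wronskian is nonzero, as $0<e_1<p$. Also $\deg F=d$ and
$\deg G=d-e_n$. By \eqref{system} and Lemma \ref{wronskian}, the pencil
$\langle F,G\rangle$ is admissible. By Lemma \ref{coordinates} it has the
given chain.

\emph{Uniqueness.} Let $V$ be any admissible pencil with this chain, and scale
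its basis $F,G$ so that $g_0=f_{e_1}=1$. By Lemma \ref{coordinates}, the $f_j$
and $g_j$ lie in $\cO$, and the $f_{b_i}$ and $g_{a_i}$ are units. For each
$1<i<n$, some combination $\alpha F^{[i]}-\beta G^{[i]}$ with
$\max\{|\alpha|,|\beta|\}=1$ is divisible by $(u-1)^{e_i}$. In its reduction,
the coefficients of $u^{b_i}$ and $u^{a_i}$ are not both zero. By Lemma
\ref{vandermonde} neither is zero, so $\alpha$ is a unit. With
$\lambda_i=\beta/\alpha$ we obtain a solution of \eqref{system} over $\cO$,
which must be the one found above.

\emph{Deformations.} A tangent vector to $X$ at $V$ is a pencil over
$K[\epsilon]$. By the conditions at $0$ and $\infty$, it has a basis
$\tilde F,\tilde G$ lifting $F,G$, with $x^{e_1}\mid\tilde F$ and
$\deg\tilde G\le d-e_n$. We scale so that $\tilde g_0=\tilde f_{e_1}=1$. For
$1<i<n$, the element vanishing to order $e_i$ at $z_i$ reduces to a nonzero
multiple of $F^{[i]}-\lambda_iG^{[i]}$, so it can be scaled to the form
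$\tilde F^{[i]}-\tilde\lambda_i\tilde G^{[i]}$. This gives a solution of
\eqref{system} over $K[\epsilon]$ lifting ours. The Jacobian matrix is
invertible, so the lift is constant and the tangent vector is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Using an automorphism of the source, we may assume that $P_1=0$ and
$P_n=\infty$. As the other points vary, the schemes $X$ are the fibers of a
scheme of finite type over the open set $U\subset\mathbb A^{n-2}_k$ where
$z_2,\dots,z_{n-1}$ are distinct and nonzero. Give the function field
$k(z_2,\dots,z_{n-1})$ the Gauss absolute value which is trivial on $k$ and
has $|z_i|=i$. Let $K$ be a complete algebraically closed extension. Then
\eqref{separated} holds, so by Theorems \ref{newton} and \ref{lift} the fiber
over $K$ consists of one reduced point for each chain. Thus the generic fiber
is finite \'etale, of degree the number of chains, and therefore the same is
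true over a dense open subset of $U$. This proves the first assertion.

It remains to count chains. Given a chain, put $d'=b_{n-2}$. Then
$a_{n-2}=2d+1-e_{n-1}-e_n-d'=d'-e$, with $e$ as in \eqref{rec}. So deleting
the last pair leaves a chain for $(e_1,\dots,e_{n-2},e)$, in degree $d'$.
Conversely, we may append $(d-e_n,d)$ to such a chain exactly when
\[
d'-e\le d-e_n<d'\le d<d'-e+p.
\]
These are the four inequalities in \eqref{range}. They imply $0<e<p$, so the
first assertion applies to $(e_1,\dots,e_{n-2},e)$, and \eqref{rec} follows.

For $n=3$ the only candidate is $(0,e_1),(d-e_3,d)$. It is a chain exactly
when $0\le d-e_3<e_1\le d<p$. Since $e_1+e_2+e_3=2d+1$, the first three
inequalities say that $e_3$, $e_2$ and $e_1$ are at most $d$. The remaining
one is $d<p$.
\end{proof}

\section{Examples and Further Questions}\label{s-further}

\begin{ex}
Let $p\ge3$ and $d=3$, and take simple ramification at $0,1,z,\infty$, with
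$|z|>1$. A chain runs from $(0,2)$ to $(1,3)$. Its middle term may be $(1,2)$,
or, if $p>3$, it may be $(0,3)$. As in \cite[Ex.~8.2]{Os}, direct computation
gives
\[
F=x^2(1+\gamma x),\qquad G=x+\gamma z,\qquad 3z\gamma^2+2(1+z)\gamma+1=0.
\]
One root has $|\gamma|=1/|z|$, and gives the first chain. For $p>3$ there is a
second root, with $|\gamma|=1$, which gives the second.
\end{ex}

\begin{ex}
Theorems \ref{newton} and \ref{lift} require only \eqref{separated}, so they
apply to $z_i=t^{i-2}$ for $1<i<n$, with $t$ an indeterminate and $|t|>1$.
Hence, for all but finitely many $t\in k$, the points
$0,1,t,\dots,t^{n-3},\infty$ are general enough for the conclusions of Theorem
\ref{main}.
\end{ex}

\begin{rem}
The proof of Theorem \ref{newton} does not use the hypothesis $e_n<p$, and it
shows that $e_n=b_{n-1}-a_{n-1}<p$. So at general points there is no map with
one index greater than $p$ and all others less than $p$. This statement is
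part of \cite[Prop.~5.4]{Os}, where it is derived from the finiteness theorem
and is an ingredient in the proof of the formula.
\end{rem}

When several indices exceed $p$, the congruence in the proof of Theorem
\ref{newton} need not be an equality, and the exponents in Lemma
\ref{vandermonde} need not be distinct modulo $p$.

\begin{ques}
Under \eqref{separated}, which Newton polygons occur for tame maps with
several indices greater than $p$? Do they still determine the map?
\end{ques}

\end{document}
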